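\documentclass[11pt,a4paper]{article}
\usepackage[left=22mm,right=22mm,top=20mm,bottom=22mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}
\DeclareMathOperator{\diam}{diam}
\title{Short proofs for canonical height spectra and orbit counts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
Peng recently proved three theorems on the closure of the set of canonical
heights of a point under the compositions of two rational maps. We give
short, elementary proofs of all three. The dimension criteria come from one
telescoping identity and need no local canonical heights. In the orbit count
for multiplicatively independent degrees, a covering lemma based on
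Dirichlet's approximation theorem replaces both Matveev's theorem on linear
forms in logarithms and the Erd\H{o}s--Tur\'an inequality. The shorter
arguments also give more. The exponent of the logarithmic loss drops to half
the degree exponent, and the polynomial criterion for positive dimension
yields the exact dimension unless both maps are quadratic.
\end{abstract}

\section{Introduction}\label{sec:introduction}
Fix a number field $K$ and maps $\phi,\psi\in K(t)$ of degrees
$d_\phi,d_\psi\ge2$. A \emph{word} is a formal composition
$u=\theta_n\circ\cdots\circ\theta_1$ of letters $\theta_i\in\{\phi,\psi\}$,
and $d_u$ is its degree. The empty word acts as the identity. For
$P\in\mathbb P^1(\overline{\mathbb Q})$, the orbit and the \emph{completed
height spectrum} of $P$ are
\[
\mathcal O(P)=\{u(P):u\text{ a word}\},\qquad
\widehat X_{\phi,\psi}(P)
=\overline{\{\widehat h_u(P):u\text{ a nonempty word}\}}\subseteq\mathbb R.
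\]
Here $h$ is the absolute logarithmic Weil height, and
$\widehat h_u(P)=\lim_n h(u^n(P))/d_u^n$ is the canonical height of
Call--Silverman~\cite{CS}. The \emph{degree exponent} $s_0\in(0,1]$ is
defined by
\[
d_\phi^{-s_0}+d_\psi^{-s_0}=1.
\]

Peng~\cite{Peng} studied the Hausdorff dimension of this spectrum. His work
builds on the sequence heights of Kawaguchi~\cite{Kawaguchi} and on the
height ping-pong of Bell--Huang--Peng--Tucker~\cite{BHPT}, which
Beaumont~\cite{Beaumont} developed further. Theorems~\ref{thm:1}--\ref{thm:3}
below are the three main theorems of~\cite{Peng}, with the same numbering and
hypotheses and with somewhat stronger conclusions. We know of no earlier
proofs other than his.

The first theorem concerns common periodic critical points. For a place
$v\in M_K$, let $|\cdot|_v$ extend the usual real or $p$-adic absolute value
of $\mathbb Q$, and put $w_v=[K_v:\mathbb Q_v]/[K:\mathbb Q]$.

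\begin{maintheorem}\label{thm:1}
Let $\widetilde\phi,\widetilde\psi$ be homogeneous lifts of $\phi,\psi$ over
$K$. Let $S$ be a finite set of places, including the archimedean ones,
outside which the lifts have integral coefficients and unit resultants.
Suppose that $r,s\ge1$ and that, for each $v\in S$, the point
$\alpha_v\in\mathbb P^1(K)$ is critical for $\phi$ and $\psi$ and fixed by
$\phi^r$ and $\psi^s$. Represent it by
$\widetilde\alpha_v\in K^2\setminus\{0\}$, define
$\lambda_{\phi,v},\lambda_{\psi,v}$ by
$\widetilde\phi^r(\widetilde\alpha_v)=\lambda_{\phi,v}\widetilde\alpha_v$ and
$\widetilde\psi^s(\widetilde\alpha_v)=\lambda_{\psi,v}\widetilde\alpha_v$,
and assume that
\[
\Lambda=\sum_{v\in S}w_v\left(
\frac{\log|\lambda_{\phi,v}|_v}{d_\phi^r-1}
-\frac{\log|\lambda_{\psi,v}|_v}{d_\psi^s-1}\right)\ne0.
\]
Then the $\alpha_v$ are the centers of closed coordinate disks
$U_v\subseteq\mathbb P^1(K_v)$, each mapped into itself by $\phi^r$ and
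$\psi^s$, for which
$\mathcal U=\{P\in\mathbb P^1(K):P\in U_v\text{ for all }v\in S\}$
is nonempty and
\[
\dim_H\widehat X_{\phi,\psi}(P)>0\qquad(P\in\mathcal U).
\]
If $r=s=1$ and $(d_\phi,d_\psi)\ne(2,2)$, these spectra have positive finite
$\mathcal H^{s_0}$-measure.
\end{maintheorem}

The proof in~\cite{Peng} estimates local canonical heights separately at the
finite and the archimedean places, deduces a gap between $\widehat h_\phi$
and $\widehat h_\psi$, and passes to high iterates. We use only the one-step
difference $h(\theta(Q))-d_\theta h(Q)$. By continuity it is nearly constant
on $\mathcal U$ for $\theta=\phi^r,\psi^s$, and this already separates the
heights (Lemma~\ref{lem:separation}). The same lemma gives the second part
of the theorem on polynomials.

\begin{maintheorem}\label{thm:2}
Suppose that $\phi,\psi$ are polynomials with leading coefficients
$a_\phi,a_\psi$, and put $c_{\theta,v}=\log|a_\theta|_v/(d_\theta-1)$.
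\begin{enumerate}
\item If $c_{\phi,v}=c_{\psi,v}$ for all $v\in M_K$, as happens for monic
polynomials, then $\dim_H\widehat X_{\phi,\psi}(z)=0$ for all
$z\in\overline{\mathbb Q}$.
\item If $c_{\phi,v}\ne c_{\psi,v}$, then some $R=R(\phi,\psi,v)>0$ has the
following property. Whenever $z\in K$, $|z|_v>R$, and $\mathcal O(z)$ is
bounded at each place other than $v$, we have
$\dim_H\widehat X_{\phi,\psi}(z)>0$. If $(d_\phi,d_\psi)\ne(2,2)$, this
spectrum has positive finite $\mathcal H^{s_0}$-measure.
\end{enumerate}
\end{maintheorem}

The third theorem estimates
\[
N_P(X)=\#\{Q\in\mathcal O(P):h(Q)\le X\}.
\]
Bell--Hindes--Zhong~\cite[Theorem~1.5]{BHZ}, improving on
Hindes~\cite{HindesMonoid}, showed that $N_P(X)\ll X^{s_0}$ always holds.
Matching lower bounds are known for generic maps~\cite[Theorem~1.6]{BHZ} and
for certain polynomial orbits~\cite[Theorem~1.8]{HindesHomotheties}. The
following lower bounds assume only that the spectrum is large.

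\begin{maintheorem}\label{thm:3}
Let $P\in\mathbb P^1(K)$ satisfy
$\mathcal H^{s_0}(\widehat X_{\phi,\psi}(P))>0$. The following estimates hold
for large $X$, with constants depending on $\phi,\psi,P$.
\begin{enumerate}
\item For multiplicatively dependent degrees,
$X^{s_0}\ll N_P(X)\ll X^{s_0}$.
\item For multiplicatively independent degrees,
\[
\frac{X^{s_0}}{(\log X)^{s_0/2}}\ll N_P(X)\ll X^{s_0}.
\]
\end{enumerate}
\end{maintheorem}

Peng states (ii) with the exponent $1/2-\eta$ on the logarithm, where
$\eta>0$ depends only on the degrees. Independent degrees have $s_0<1$, so
Theorem~\ref{thm:3} gives his statement with $\eta=(1-s_0)/2$. His value is
$\eta=(1-s_0)/(2\tau+2)$, where $\tau\ge1$ is a Diophantine exponent for
$\log d_\phi/\log d_\psi$ supplied by Matveev's theorem.

We keep three steps of his proof: the cover by stopping words, the
restriction to typical letter counts, and the passage to logarithms. The new
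step is Lemma~\ref{lem:translates}. It replaces the equidistribution argument
of~\cite[Lemmas~5.4--5.6 and~5.8]{Peng}, and to apply it we need only the
fact that distinct integers differ by at least $1$. Our proofs of
Theorems~\ref{thm:2}(i) and~\ref{thm:3}(i) condense his and claim no new
idea.

Beyond the basic properties of the Weil height, we use only weak
approximation, Dirichlet's approximation theorem and Chebyshev's inequality.
Sections~\ref{sec:general}, \ref{sec:polynomial} and~\ref{sec:counting} prove
the three theorems in turn, and each depends only on
Section~\ref{sec:preliminaries}.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Heights}
If $\widetilde Q\in K^2\setminus\{0\}$ represents $Q$, then
$h(Q)=\sum_vw_v\log\|\widetilde Q\|_v$, where $\|\cdot\|_v$ is the maximum
norm. Only finitely many points of $\mathbb P^1(K)$ have height below a given
bound, and $h\circ\theta-d_\theta h$ is bounded on
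$\mathbb P^1(\overline{\mathbb Q})$ for every rational map $\theta$ of degree
$d_\theta\ge2$; see~\cite[Theorems~3.7 and~3.11]{Silverman}. Define the
\emph{defect} of a real-valued function $\ell$ under $\theta$ by
\[
e^\ell_\theta(Q)=\frac{\ell(\theta(Q))-d_\theta\,\ell(Q)}{d_\theta-1},
\]
and fix $B\ge1$ with $|e^h_\phi|\le B$ and $|e^h_\psi|\le B$.

Let $\Omega=\{\phi,\psi\}^{\mathbb N}$. Given $P$ and
$\omega=(\theta_1,\theta_2,\ldots)\in\Omega$, write
\[
\omega_n=\theta_n\circ\cdots\circ\theta_1,\qquad
P_n=\omega_n(P),\qquad D_n=\deg\omega_n .
\]
The words $\omega_n$, $n\ge0$, are the \emph{prefixes} of $\omega$. The next
lemma is Tate's telescoping argument, applied to sequences as
in~\cite{Kawaguchi}.

\begin{lemma}\label{lem:telescope}
The limit $\widehat h_\omega(P)=\lim_n h(P_n)/D_n$ exists. If $\ell-h$ is
bounded on $\{P_i:i\ge n\}$, then
\begin{equation}\label{eq:telescope}
\widehat h_\omega(P)=\frac{\ell(P_n)}{D_n}
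+\sum_{i\ge n}\left(\frac1{D_i}-\frac1{D_{i+1}}\right)
e^\ell_{\theta_{i+1}}(P_i).
\end{equation}
Moreover, every word $u$ satisfies
\begin{equation}\label{eq:finite}
\left|\frac{h(u(P))}{d_u}-h(P)\right|\le B.
\end{equation}
\end{lemma}
\begin{proof}
The term of index $i$ equals $\ell(P_{i+1})/D_{i+1}-\ell(P_i)/D_i$, and the
weights $1/D_i-1/D_{i+1}$ are positive with sum $1/D_n$. For $\ell=h$ and
$n=0$, the series therefore converges and its partial sums lie in $[-B,B]$.
This gives the limit and~\eqref{eq:finite}. For general $\ell$ we have
$\ell(P_i)/D_i\to\widehat h_\omega(P)$, which gives~\eqref{eq:telescope}.
\end{proof}

\subsection{Height spectra and cylinders}
Fix $P$, and abbreviate $\pi(\omega)=\widehat h_\omega(P)$ and
$\widehat X=\widehat X_{\phi,\psi}(P)$. The \emph{cylinder} $[u]$ is the set
of sequences with prefix $u$. By~\eqref{eq:telescope} with $\ell=h$,
\[
\pi([u])\subseteq I_u:=
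\left[\frac{h(u(P))-B}{d_u},\frac{h(u(P))+B}{d_u}\right].
\]
Hence $\pi$ is continuous on the compact space $\Omega$; compare
Healey--Hindes~\cite{HH}. The sequence that repeats a nonempty word $u$ is
sent to $\widehat h_u(P)$, and such sequences are dense. It follows that
$\widehat X=\pi(\Omega)\subseteq[0,h(P)+B]$.

Let $\mu$ be the probability measure on $\Omega$ under which the letters are
independent and equal to $\theta$ with probability $d_\theta^{-s_0}$. Thus
$\mu([u])=d_u^{-s_0}$. For $T>1$, stop each sequence at its shortest prefix
of degree at least $T$, and let $W_T$ be the set of words so obtained. Their
cylinders partition $\Omega$. With $d=\max\{d_\phi,d_\psi\}$, this gives
\begin{equation}\label{eq:stopping}
\widehat X\subseteq\bigcup_{u\in W_T}I_u,\qquad
\sum_{u\in W_T}d_u^{-s_0}=1,\qquad
T\le d_u<dT\ \ (u\in W_T),\qquad
\#W_T\le(dT)^{s_0}.
\end{equation}
In particular $\mathcal H^{s_0}(\widehat X)\le(2B)^{s_0}$, and
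$O(r^{-s_0})$ intervals of length $r$ cover $\widehat X$ for $0<r\le1$.

\subsection{Hausdorff dimension}
For $\sigma>0$, the \emph{cost} of a countable cover $(V_i)$ of
$E\subseteq\mathbb R$ is $\sum_i(\diam V_i)^\sigma$. The infimum of the costs
is the content $\mathcal H^\sigma_\infty(E)$. Content is subadditive. It
vanishes exactly when $\mathcal H^\sigma(E)$ does, because a cover of small
cost consists of small sets.

The following lemma yields all our lower bounds for the dimension. Its proof
extends a computation that Peng makes for one cubic
family~\cite[Proposition~4.5]{Peng}, and ends with the classical mass
distribution argument; see Moran~\cite{Moran}.

\begin{lemma}\label{lem:separation}
Let $\ell:\mathcal O(P)\to\mathbb R$ differ from $h$ by a bounded function.
Suppose that there are real numbers $c_\phi\ne c_\psi$ with
\[
|e^\ell_\theta(Q)-c_\theta|\le\frac{|c_\phi-c_\psi|}{20}
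\qquad\bigl(\theta\in\{\phi,\psi\},\ Q\in\mathcal O(P)\bigr).
\]
Then $\dim_H\widehat X>0$. If $(d_\phi,d_\psi)\ne(2,2)$, then
$0<\mathcal H^{s_0}(\widehat X)<\infty$.
\end{lemma}
\begin{proof}
By symmetry, let $\Delta=c_\phi-c_\psi>0$. Assume first that
$(d_\phi,d_\psi)\ne(2,2)$, so that $1/d_\phi+1/d_\psi\le5/6$.
By~\eqref{eq:telescope}, the number $D_n\pi(\omega)-\ell(P_n)$ is a weighted
average of defects, and the first of them has weight $1-1/d_{\theta_{n+1}}$.
This number is therefore
\[
\text{at least }\ c_\phi-\frac\Delta{d_\phi}-\frac\Delta{20}
\ \text{ if }\theta_{n+1}=\phi,\qquad
\text{at most }\ c_\psi+\frac\Delta{d_\psi}+\frac\Delta{20}
\ \text{ if }\theta_{n+1}=\psi.
\]
The first bound exceeds the second by at least $\gamma=\Delta/15$. So
$|\pi(\omega)-\pi(\omega')|\ge\gamma/d_u$ whenever $u$ is the longest common
prefix of $\omega$ and $\omega'$.

Let $V\subseteq\mathbb R$. If $\pi^{-1}(V)$ has at most one element, it is
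$\mu$-null. Otherwise let $u$ be the longest prefix common to its elements.
Two of them differ at the next letter, so $\diam V\ge\gamma/d_u$. Thus
$\pi^{-1}(V)$ lies in a cylinder of measure
$d_u^{-s_0}\le(\diam V/\gamma)^{s_0}$. Summing over a cover of
$\widehat X=\pi(\Omega)$ gives
$\mathcal H^{s_0}_\infty(\widehat X)\ge\gamma^{s_0}$. Finiteness of the
measure was noted after~\eqref{eq:stopping}.

If $d_\phi=d_\psi=2$, then
$e^\ell_{\phi^2}=\frac23e^\ell_\phi+\frac13e^\ell_\phi\circ\phi$. The pair
$\phi^2,\psi$ thus satisfies the hypothesis with the same constants, and the
first case applies to $\widehat X_{\phi^2,\psi}(P)\subseteq\widehat X$.
\end{proof}

\section{The general criterion}\label{sec:general}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Put $f=\phi^r$ and $g=\psi^s$, with lifts $\widetilde\phi^r$ and
$\widetilde\psi^s$. For $\theta\in\{f,g\}$, the formula
\[
b_{\theta,v}(Q)=
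\frac{\log\|\widetilde\theta(\widetilde Q)\|_v
-d_\theta\log\|\widetilde Q\|_v}{d_\theta-1}
\]
defines a continuous function on $\mathbb P^1(K_v)$. It is zero for
$v\notin S$, since an integral lift with unit resultant sends vectors of norm
$1$ to vectors of norm $1$. Hence
\[
e^h_\theta(Q)=\sum_{v\in S}w_v\,b_{\theta,v}(Q)
\qquad\bigl(Q\in\mathbb P^1(K)\bigr).
\]
Put $c_\theta=\sum_{v\in S}w_v\,b_{\theta,v}(\alpha_v)$. We have
\[
b_{f,v}(\alpha_v)
=\frac{\log|\lambda_{\phi,v}|_v}{d_\phi^r-1}-\log\|\widetilde\alpha_v\|_v
\]
and the analogous formula for $g$, so $c_f-c_g=\Lambda$.

Each $\alpha_v$ is a critical fixed point of $f$ and $g$. In the coordinate
$\chi=t-\alpha_v$, or $\chi=1/t$ if $\alpha_v=\infty$, this means that
$|\chi(\theta(Q))|_v=O(|\chi(Q)|_v^2)$ near $\alpha_v$. Every small enough
closed disk $U_v$ about $\alpha_v$ is therefore mapped into itself by $f$ and
$g$. By continuity, we may take the disks so small that
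$|e^h_\theta-c_\theta|\le|\Lambda|/20$ on $\mathcal U$ for $\theta=f,g$.

Weak approximation says that $K$ is dense in $\prod_{v\in S}K_v$, so
$\mathcal U\ne\varnothing$. For $P\in\mathcal U$, the orbit of $P$ under $f$
and $g$ stays in $\mathcal U$. Now apply Lemma~\ref{lem:separation} to the
pair $f,g$ with $\ell=h$, and note that
$\widehat X_{f,g}(P)\subseteq\widehat X_{\phi,\psi}(P)$.
\end{proof}

\section{Polynomial cases}\label{sec:polynomial}
Let $\phi,\psi$ be polynomials. At any place $v$, for
$\theta\in\{\phi,\psi\}$ and all large enough $|y|_v$,
\begin{equation}\label{eq:leading}
|\theta(y)|_v\ge|y|_v^{3/2},\qquad
\frac{\log|\theta(y)|_v-d_\theta\log|y|_v}{d_\theta-1}
=c_{\theta,v}+O(|y|_v^{-1}).
\end{equation}
For $z\in K$, let $S$ be the finite set of places that are archimedean or at
which $z$ or a coefficient of $\phi,\psi$ is not integral. The orbit is
integral outside $S$, so
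\begin{equation}\label{eq:affine}
h(y)=\sum_{v\in S}w_v\log\max\{1,|y|_v\}\qquad(y\in\mathcal O(z)).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:2}\textup{(i)}]
The hypothesis survives finite extensions of $K$, so we may assume $z\in K$.
Write $c_v=c_{\phi,v}=c_{\psi,v}$ and $z_n=\omega_n(z)$. Choose $R\ge2$ such
that~\eqref{eq:leading} holds for $v\in S$ and $|y|_v>R$. The set
$\{v\in S:|z_n|_v>R\}$ can only grow with $n$. Let $\Omega_{I,m}$ consist of
the sequences for which it equals $I$ for all $n\ge m$. These countably many
sets cover $\Omega$, so it suffices to show that each $\pi(\Omega_{I,m})$ has
dimension zero.

Put
\[
\ell(y)=\sum_{v\in I}w_v(\log|y|_v+c_v),\qquad
\varepsilon_n=2^{-(3/2)^{n-m}},
\]
and let $\omega\in\Omega_{I,m}$. By~\eqref{eq:affine}, $\ell-h$ is bounded on
$\{z_i:i\ge m\}$. For $i\ge m$, the first estimate in~\eqref{eq:leading}
gives $|z_i|_v^{-1}\le\varepsilon_i$ at each $v\in I$, and the second then
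gives $e^\ell_\theta(z_i)=O(\varepsilon_i)$. So~\eqref{eq:telescope} yields
\[
\pi(\omega)=\ell(z_n)/D_n+O(\varepsilon_n)\qquad(n\ge m),
\]
uniformly in $\omega$. The main term takes at most $2^n$ values, and
$2^n\varepsilon_n^\sigma\to0$ for every $\sigma>0$. Hence
$\mathcal H^\sigma(\pi(\Omega_{I,m}))=0$ for every $\sigma>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}\textup{(ii)}]
Put $\ell(y)=w_v\log|y|_v$ and $c_\theta=w_vc_{\theta,v}$.
By~\eqref{eq:leading}, there is $R=R(\phi,\psi,v)\ge1$ such that both maps
preserve the region $|y|_v>R$ and satisfy
$|e^\ell_\theta-c_\theta|\le|c_\phi-c_\psi|/20$ there. For $z$ as in the
statement, $\mathcal O(z)$ lies in this region. On $\mathcal O(z)$, the
difference $h-\ell$ is the sum of the finitely many terms
of~\eqref{eq:affine} at places other than $v$, and each is bounded by
hypothesis. Lemma~\ref{lem:separation} completes the proof.
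\end{proof}

\section{Orbit counting}\label{sec:counting}
Let $P$ be as in Theorem~\ref{thm:3}, and put
$c_0=\mathcal H^{s_0}_\infty(\widehat X)>0$ and $C_0=d(h(P)+B)$.
By~\eqref{eq:finite} and~\eqref{eq:stopping}, $h(u(P))\le C_0T$ for
$u\in W_T$. Therefore
\begin{equation}\label{eq:heights}
\#\{h(u(P)):u\in W_T\}\le N_P(C_0T).
\end{equation}
For completeness we first reprove the upper bound of
Bell--Hindes--Zhong~\cite{BHZ}.

\begin{lemma}\label{lem:upper}
We have $N_P(X)\ll X^{s_0}$ for $X>1$.
\end{lemma}
\begin{proof}
The sets $Z=\{Q\in\mathbb P^1(K):h(Q)\le B+1\}$ and
$Z'=(\{P\}\cup\phi(Z)\cup\psi(Z))\setminus Z$ are finite. An orbit point
outside $Z$ has the form $u(Q)$ with $Q\in Z'$: follow a path to it from $P$,
and let $Q$ be the first point outside $Z$. By~\eqref{eq:finite},
$h(u(Q))>d_u$. The words of degree less than $X$ are the internal vertices of
a full binary tree with leaf set $W_X$, so there are $\#W_X-1$ of them. Thus
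$N_P(X)\le\#Z+\#Z'\,(dX)^{s_0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}\textup{(i)}]
The numbers $\log d_u$ lie in a discrete subgroup of $\mathbb R$, so $d_u$
takes $O(1)$ values on $W_T$. The interval $I_u$ depends only on $h(u(P))$
and $d_u$. By~\eqref{eq:stopping} and~\eqref{eq:heights}, $\widehat X$ is
covered by $O(N_P(C_0T))$ intervals of length at most $2B/T$. Hence
$c_0\ll N_P(C_0T)\,T^{-s_0}$. Take $T=X/C_0$, and use Lemma~\ref{lem:upper}
for the upper bound.
\end{proof}

For independent degrees, one height may occur with many degrees. On a
logarithmic scale, the corresponding intervals follow a segment of an orbit
of an irrational rotation. Dirichlet's theorem splits a segment of length $M$
into about $q$ clusters of about $M/q$ points. We shall see that a set of
dimension $\sigma$ meets $O(q^\sigma)$ clusters and, once a part of small
content is discarded, comes close to $O((M/q)^\sigma)$ points in each. The
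product does not involve $q$, which is why no irrationality measure is
needed. Related restrictions on arithmetic progressions in regular sets
appear in Dyatlov--Zahl~\cite[Proposition~6.13]{DZ} and Fraser--Yu~\cite{FY}.
Below, $\|x\|$ is the distance from $x\in\mathbb R$ to $\mathbb Z$.

\begin{lemma}\label{lem:translates}
Let $0<\sigma\le1$, and suppose that $F\subseteq\mathbb R$ can be covered by
at most $Cr^{-\sigma}$ intervals of length $r$ for every $0<r\le1$. Let
$\alpha\in\mathbb R$, let $M\ge1$ be an integer, and let
$0<\rho\le\min_{1\le j\le M}\|j\alpha\|$. If $F$ is covered by $N\ge1$
translates of
\[
\Gamma=\{k\alpha+l:k,l\in\mathbb Z,\ 0\le k\le M\}+[-\rho,\rho],
\]
then $\mathcal H^\sigma_\infty(F)^2\ll N(M\rho)^\sigma$, with a constant
depending only on $C$.
\end{lemma}
\begin{proof}
Write $\delta=\min_{1\le j\le M}\|j\alpha\|=|q\alpha-p|$ with integers $p$
and $1\le q\le M$. Dirichlet's theorem says that $\delta\le1/M$. Put
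$m=\lceil M/q\rceil\le2M/q$. Partition $\mathbb R$ into half-open
\emph{cells} of length $\delta$, and group these into \emph{blocks} of $m$
consecutive cells. Every translate $\Gamma'$ of $\Gamma$ has two properties.
\begin{itemize}
\item[(a)] \emph{The part of $\Gamma'$ in an interval of length $1/q$ meets
$O(1)$ blocks.} Indeed, $k\alpha+l$ is within $M\delta/q\le m\delta$ of
$(kp+lq)/q$. So $\Gamma'$ lies within $2m\delta$, that is, two block lengths,
of a translate of $q^{-1}\mathbb Z$. As $2m\delta\le4/q$, only $O(1)$ points
of that translate are this close to the given interval.
\item[(b)] \emph{The part of $\Gamma'$ in a cell is covered by four intervals
of length $2\rho$.} Indeed, the numbers $k\alpha+l$ are at least $\delta$
apart, and $\rho\le\delta$.
\end{itemize}

Let $\lambda>0$, and call a block \emph{crowded} if $F$ meets more than
$\lambda m^\sigma$ of its cells. Since $F$ meets $O(\delta^{-\sigma})$ cells
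in all, there are $O(\lambda^{-1}(m\delta)^{-\sigma})$ crowded blocks. Each
has length $m\delta$, so their total cost is $O(\lambda^{-1})$.

Cover $F$ by $O(q^\sigma)$ intervals of length $1/q$. By (a), $F\cap\Gamma'$
meets $O(q^\sigma)$ blocks. Outside the crowded blocks it therefore meets
$O(q^\sigma\lambda m^\sigma)=O(\lambda M^\sigma)$ cells. By (b), this part of
$F\cap\Gamma'$ has a cover of cost $O(\lambda M^\sigma\rho^\sigma)$. Summing
over the $N$ translates gives
\[
\mathcal H^\sigma_\infty(F)\ll\lambda^{-1}+\lambda N(M\rho)^\sigma.
\]
Choose $\lambda$ to make the two terms equal.
\end{proof}

Let $k(u)$ be the number of letters $\phi$ in $u$. The next statement is the
concentration estimate of~\cite[Lemma~5.7]{Peng}. We obtain it from words of
a fixed length, which avoids computing moments on the stopping tree.

\begin{lemma}\label{lem:typical}
Let $\varepsilon>0$. For $T\ge3$ there are integers $k_0$ and
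$1\le M\ll_\varepsilon\sqrt{\log T}$ such that
\[
\sum_{u\in W_T,\ k(u)\notin[k_0,k_0+M]}d_u^{-s_0}\le\varepsilon.
\]
\end{lemma}
\begin{proof}
Put $p=d_\phi^{-s_0}$, $\kappa=p\log d_\phi+(1-p)\log d_\psi$, and
$n=\lceil(\log T)/\kappa\rceil$. Under $\mu$, the variable $k(\omega_n)$ is
binomial, with mean $pn$ and variance at most $n$. By Chebyshev's inequality,
$|k(\omega_n)-pn|\le\sqrt{n/\varepsilon}$ outside an exceptional set of
measure at most $\varepsilon$. If $\omega$ is not exceptional, then
\[
\log D_n=\kappa n+(k(\omega_n)-pn)\log(d_\phi/d_\psi)
=\log T+O_\varepsilon(\sqrt n).
\]
Each letter at least doubles the degree, so the prefix $u\in W_T$ of $\omega$
has length $n+O_\varepsilon(\sqrt n)$. Hence
$k(u)=pn+O_\varepsilon(\sqrt n)$. Choose $[k_0,k_0+M]$ to contain this range.
The remaining words of $W_T$ have disjoint cylinders inside the exceptional
set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}\textup{(ii)}]
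Fix $a,\varepsilon>0$ with $a^{s_0}+(2B)^{s_0}\varepsilon\le c_0/2$. Let $T$
be large, and take $k_0,M$ from Lemma~\ref{lem:typical}. All constants below
are independent of $T$. Delete from $\widehat X$ the interval $[0,a]$ and the
intervals $I_u$ with $u\in W_T$ and $k(u)\notin[k_0,k_0+M]$. The remaining
set $E$ has $\mathcal H^{s_0}_\infty(E)\ge c_0/2$.

The function $L(x)=-\log x/\log d_\psi$ is bi-Lipschitz on
$J=[a/2,h(P)+B]$, which contains $E$. So $F=L(E)$ has
$\mathcal H^{s_0}_\infty(F)\gg1$, and it inherits from $\widehat X$ a cover
by $O(r^{-s_0})$ intervals of length $r$ for each $0<r\le1$.

Put $\alpha=\log d_\phi/\log d_\psi$. Each $x\in E$ lies in some $I_u$ with
$u\in W_T$, $d_u=d_\phi^kd_\psi^l$ and $k_0\le k\le k_0+M$. The center
$h(u(P))/d_u$ is within $B/T$ of $x$, and by~\eqref{eq:finite} it lies in $J$
once $T\ge2B/a$. Therefore
\[
\bigl|L(x)-L(h(u(P)))-k\alpha-l\bigr|\le\rho:=C_1/T
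\]
for a constant $C_1>0$. With $\Gamma$ as in Lemma~\ref{lem:translates}, this
says that $L(x)\in L(h(u(P)))+k_0\alpha+\Gamma$. By~\eqref{eq:heights}, $F$
is covered by at most $N_P(C_0T)$ translates of $\Gamma$.

It remains to check the condition on $\rho$. Let $1\le j\le M$, and let
$i\ge0$ be the integer nearest to $j\alpha$. By independence, $d_\psi^i$ and
$d_\phi^j$ are distinct positive integers, so
\[
\|j\alpha\|\log d_\psi=\bigl|\log(d_\psi^i/d_\phi^j)\bigr|
\ge\log(1+d_\phi^{-j})\ge\tfrac12d_\phi^{-M}.
\]
Since $M\ll\sqrt{\log T}$, we have $d_\phi^M=o(T)$. Thus
$\rho\le\min_{1\le j\le M}\|j\alpha\|$ for large $T$.
Lemma~\ref{lem:translates} now gives
\[
N_P(C_0T)\gg(M\rho)^{-s_0}\gg\frac{T^{s_0}}{(\log T)^{s_0/2}}.
\]
Take $T=X/C_0$, and use Lemma~\ref{lem:upper} for the upper bound.
\end{proof}

\section{Discussion}\label{sec:discussion}
Outside the quadratic case, Lemma~\ref{lem:separation} does not pass to
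iterates, so it loses nothing in the dimension. As a result,
Theorem~\ref{thm:2}(ii) supplies the measure hypothesis of
Theorem~\ref{thm:3}. For example, let $\phi,\psi\in\mathbb Z[t]$ be not both
quadratic, with $c_{\phi,\infty}\ne c_{\psi,\infty}$. The orbit of an integer
is bounded at every prime, so the spectrum of every large integer has
positive finite $\mathcal H^{s_0}$-measure. In particular, the dimension that
\cite[Corollary~4.4]{Peng} places in $(0,s_0]$ equals $s_0$ at all large
integers.

The loss $(\log X)^{s_0/2}$ is the factor $M^{s_0}$ of
Lemma~\ref{lem:translates}, where $M$ is the spread of the letter count. Peng
asks whether the logarithm can be removed altogether. The argument here does
not settle that question.

\end{document}
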